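\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\su}{\mathrm{SU}}
\newcommand{\meq}{^{\mathrm{eq}}}
\newcommand{\mcM}{\mathcal{M}}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\def\Notind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\mathchardef
\nn="3236\hss$#1\nn$\kern1.4\wd0\hss}\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0
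\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\nind{\mathop{\mathpalette\Notind{}}}

\title[Nontrivial regular types]{Nontrivial regular types in supersimple $\omega$-categorical theories: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Koponen's theorem that an $\omega$-categorical supersimple theory with nontrivial dependence has a nontrivial regular 1-type, in the home sort, over finitely many real parameters. The type is found by minimizing a single SU-rank. Two independent sequences then produce a set of its realizations which is pairwise independent but dependent. Only the basic rules of forking and the Ryll-Nardzewski theorem are used. We also give a direct proof of Koponen's application: supersimplicity and quantifier elimination in a finite ternary vocabulary imply trivial dependence and finite SU-rank.
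\end{abstract}

\maketitle

\section{Introduction}

Forking in a simple theory is a relation between arbitrary tuples, but on the realizations of a regular type it is described by a pregeometry. A recurring question in geometric model theory is how much these pregeometries reveal about the whole theory. The most basic instance concerns triviality. Suppose that a tuple $a$ is independent from $b$ and from $c$, but not from $bc$. Must some regular type have a nontrivial pregeometry?

Goode \cite[Propositions~2 and~5]{Goode} answered this positively for superstable theories of finite rank, and showed by an example that the answer can be negative in infinite rank. Palac\'in \cite{Pal} carried the positive result over to supersimple theories of finite rank. He also proved that an $\omega$-categorical supersimple theory has finite rank if pairwise independence always implies independence \cite[Corollary~3.12]{Pal}. Koponen \cite[Theorem~3.1]{Kop} obtained a positive answer for all $\omega$-categorical supersimple theories, with the additional information that the regular type is a 1-type of real elements over a finite set of real elements. This is the theorem that we prove here (Theorem~\ref{main}).

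Koponen's proof minimizes the ranks of all of $a$, $b$ and $c$. In three rounds, each using the existence theorem for regular types, it replaces them by elements of regular type. These elements are then shown to be pairwise independent. Finally their dependence is moved from three types into one, by a case analysis which repeatedly amalgamates minimal dependent sets and relies on the theory of weight.

We minimize only the rank of $b$, and ask nothing of $a$ and $c$. The type of $b$ then turns out to be regular, and the forking class of $b$ is not algebraic over $c$. This is enough to write down the required set of realizations of $\tp(b)$. Take independent copies $b_ic_i$ of $bc$ over $a$, and then independent copies of $(b_0,\dots,b_n)$ over $(c_0,\dots,c_n)$, for a suitable $n$. The entries of the latter copies are pairwise independent but dependent. For example, if $a=b+c$ in a vector space, then $b_0-b_1=c_1-c_0$, and a second copy $(b_0',b_1')$ gives the relation $b_0-b_1=b_0'-b_1'$. The proof needs no existence theorem for regular types, no weight, no canonical bases and no reduction to finite rank. It never has to show that $b$ and $c$ are independent.

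Several ingredients come from earlier work. The exchange step in Lemma~\ref{rules}(ii), and its use against a minimal rank, are extracted from the proof of \cite[Lemma~4.1]{Kop}. Forking classes are treated as imaginaries in \cite[Lemma~3.11]{Pal} and \cite[Lemma~4.3]{Kop}, and the second of these uses such an imaginary to lower a rank, as we do. Testing triviality on Morley sequences is a familiar device; see \cite[Lemma~3.11]{Pal} and \cite[Proposition~1.4]{CMP}. Tong \cite[Section~2]{Tong} uses an independent sequence over one member of a minimal dependent set to obtain larger minimal dependent sets. Our contribution is the observation that one minimal entry suffices, together with the two-step construction in Lemma~\ref{array}.

Koponen applied her theorem to show that supersimple theories with quantifier elimination in a finite ternary vocabulary have trivial dependence and finite SU-rank. Baldwin, Freitag and Mutchnik \cite{BFM} have since treated simple theories of every finite arity, by deeper methods which include results of Toma\v{s}i\'c and Wagner on pseudolinearity. We add a short proof of the ternary result (Corollary~\ref{application}). It follows the plan of \cite[Section~5]{Kop}, but replaces the induction in \cite[Lemma~5.1]{Kop} by a dimension count, and it does not need the auxiliary structure built in \cite[Theorem~3.2]{Kop}.

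Section~\ref{prelim} fixes the terminology and Section~\ref{results} states the results. The main theorem is proved in Section~\ref{proofmain}. Section~\ref{proofternary} is needed only for the application.

\section{Preliminaries}\label{prelim}

We assume the basic properties of forking in simple theories, as presented in \cite{Kim,Wag}. Throughout, $T$ is a complete simple theory and $\mcM$ is a large saturated model of $T$. Elements of its universe $M$ are called \emph{real}. Unless otherwise stated, lower case letters denote finite tuples from $M\meq$, and parameter sets are small subsets of $M\meq$. The operators $\acl$ and $\dcl$ are computed in $\mcM\meq$. We write $x\equiv_C y$ for $\tp(x/C)=\tp(y/C)$, and $p(\mcM)$ for the set of realizations of $p$.

A family of tuples is \emph{independent over $C$} if each member is independent over $C$ from the union of the others, and \emph{dependent over $C$} otherwise. If the family is divided into blocks, then it is independent if and only if each block is independent and the blocks form an independent family. A dependent set all of whose proper subsets are independent is \emph{minimal dependent}.

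If $T$ is supersimple, then the type of a finite tuple does not fork over some finite subset of its domain. In this case SU-rank takes ordinal values, and an extension of a type has smaller rank exactly when it forks. If $T$ is $\omega$-categorical and $C\subseteq M$ is finite, then by the Ryll-Nardzewski theorem there are finitely many real $n$-types over $C$, so every $C$-invariant subset of $M^n$ is $C$-definable.

\begin{definition}
A triple $(a,b,c)$ is a \emph{witness over $C$} if
\[
a\ind_C b,\qquad a\ind_C c,\qquad a\nind_C bc .
\]
The theory $T$ has \emph{nontrivial dependence} if there is a witness over some set, and \emph{trivial dependence} otherwise.
\end{definition}

Trivial dependence is called total triviality in \cite{Goode,Pal}.

\begin{definition}
A nonalgebraic complete type $p$ over $C$ is \emph{regular} if it is orthogonal to its forking extensions. That is, whenever $D\supseteq C$ and $x,y\in p(\mcM)$ satisfy $x\ind_C D$ and $y\nind_C D$, we have $x\ind_D y$. The type $p$ is \emph{nontrivial} if $p(\mcM)$ has a subset with at least three elements which is minimal dependent over $C$.
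\end{definition}

\begin{fact}[{\cite[Section~4.4]{Kim}}]\label{pregeometry}
If $p$ is a regular type over $C$, then $\cl(X)=\{x\in p(\mcM): x\nind_C X\}$ defines a pregeometry on $p(\mcM)$.
\end{fact}

The next fact is used only in Section~\ref{proofternary}. It is the independence theorem of \cite{KP}, combined with the equality of Lascar strong types and strong types from \cite{Kim98}.

\begin{fact}\label{IT}
Let $T$ be $\omega$-categorical and $A\subseteq M$ finite. Suppose that $x\equiv_{\acl(A)}x'$, $x\ind_A y$, $x'\ind_A y'$ and $y\ind_A y'$. Then there is $u\equiv_{\acl(A)}x$ such that $u\equiv_{Ay}x$, $u\equiv_{Ay'}x'$ and $u\ind_A yy'$.
\end{fact}

We also need the following standard form of local character.

\begin{lemma}\label{copies}
Let $T$ be supersimple and $x\nind_C y$. If $x_0,x_1,\dots$ all realize $\tp(x/Cy)$, then $x_0,\dots,x_n$ are dependent over $C$ for some $n$.
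\end{lemma}

\begin{proof}
By supersimplicity, $y\ind_{Cx_0\dots x_{n-1}}x_n$ for some $n$. If we also had $x_n\ind_C x_0\dots x_{n-1}$, then transitivity would give $x_n\ind_C y$, which is false.
\end{proof}

\section{The results and how they are connected}\label{results}

\begin{theorem}[{Koponen \cite[Theorem~3.1]{Kop}}]\label{main}
Let $T$ be $\omega$-categorical and supersimple, with nontrivial dependence. Then over some finite $C\subseteq M$ there is a nontrivial regular 1-type $p$ whose realizations are real elements.
\end{theorem}

By Fact~\ref{pregeometry}, $p(\mcM)$ then carries a nontrivial pregeometry. Each relation $x\in\cl(y_1,\dots,y_n)$ is $C$-invariant, hence $C$-definable. Moreover, any three members of a minimal dependent set are pairwise independent but dependent over $C$ together with the remaining members. So $T$ is not trivial in the sense of \cite{Goode,Pal} either.

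The application rests on the following variant of \cite[Theorem~3.3]{Kop}. A vocabulary is called \emph{ternary} here if it consists of relation symbols of arity at most~3. Recall that quantifier elimination in a finite relational vocabulary implies $\omega$-categoricity.

\begin{theorem}\label{ternary}
Let $T$ be simple, with quantifier elimination in a finite ternary vocabulary. Then no regular 1-type of real elements over a finite subset of $M$ is nontrivial.
\end{theorem}

\begin{corollary}[{Koponen \cite[Corollary~3.4]{Kop}}]\label{application}
Let $T$ be supersimple, with quantifier elimination in a finite ternary vocabulary. Then dependence in $T$ is trivial and every type of a finite real tuple has finite SU-rank.
\end{corollary}

\begin{proof}
Dependence is trivial by Theorems~\ref{main} and~\ref{ternary}. Finiteness of rank now follows from \cite[Corollary~3.12]{Pal}; for completeness we recall the argument of \cite[Proposition~3.6]{Kop}. Suppose that $q=\tp(x/A)$, with $x$ real, has the least possible infinite rank. By passing to a nonforking extension and restricting it, we may take $A$ finite and real. For each $n<\omega$ there is $B\subseteq M$ with $x\nind_A B$ and $\su(x/AB)\geq n$. Trivial dependence and finite character give an element $y\in B$ with $x\nind_A y$, so $n\leq\su(x/Ay)<\omega$. As $n$ varies, this yields infinitely many types $\tp(xy/A)$, contrary to $\omega$-categoricity.
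\end{proof}

\section{Proof of Theorem~\ref{main}: a minimal witness gives a nontrivial regular type}\label{proofmain}

In this section $T$ is $\omega$-categorical and supersimple, with nontrivial dependence.

\begin{lemma}\label{rules}
\textup{(i)} If $C\subseteq D$ and $abc\ind_C D$, then $(a,b,c)$ is a witness over $C$ if and only if it is a witness over $D$.

\textup{(ii)} If $(a,b,c)$ is a witness over $C$ and $a\ind_C bd$, then $(a,d,c)$ is a witness over $C$ or $(a,b,c)$ is a witness over $Cd$.
\end{lemma}

\begin{proof}
(i) Let $x$ be one of $b$, $c$ and $bc$. Since $a\ind_{Cx}D$ and $a\ind_C D$, both $a\ind_C x$ and $a\ind_D x$ are equivalent to $a\ind_C xD$.

(ii) If $a\nind_C dc$, the first alternative holds. Otherwise $a\ind_{Cd}c$. We also have $a\ind_{Cd}b$, while $a\nind_{Cd}bc$ because $a\ind_C d$ and $a\nind_C bc$.
\end{proof}

There is a witness whose middle entry is a single real element. Indeed, given a witness $(a,b,c)$ over $C$, choose real elements $d_1,\dots,d_m$ with $b\in\dcl(d_1\dots d_m)$ and $d_1\dots d_m\ind_{Cb}a$. Then $a\ind_C d_1\dots d_m$ and $a\nind_C cd_1\dots d_m$. If $k$ is least with $a\nind_C cd_1\dots d_k$, then $(a,d_k,c)$ is a witness over $Cd_1\dots d_{k-1}$.

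\medskip
\emph{Among all witnesses $(a,b,c)$, over all sets $C$, in which $b$ is a real element, fix one for which $\su(b/C)$ is least. Put $p=\tp(b/C)$.}
\medskip

We may assume that $C$ is finite and real. For this, take $D\subseteq M$ with $C\subseteq\dcl(D)$ and $abc\ind_C D$, and then a finite $C'\subseteq D$ with $abc\ind_{C'}D$. By Lemma~\ref{rules}(i) we can pass from $C$ to $CD$ to $C'$, and the rank of $b$ does not change.

\begin{lemma}\label{regular}
The type $p$ is regular.
\end{lemma}

\begin{proof}
It is nonalgebraic, since $a\ind_C c$ and $a\nind_C bc$. Suppose that it is not regular. After applying an automorphism over $C$, we have $D\supseteq C$ and $d\in p(\mcM)$ with
\[
b\ind_C D,\qquad d\nind_C D,\qquad b\nind_D d .
\]
By extension we may assume that $Dd\ind_{Cb}ac$. Transitivity gives $abc\ind_C D$ and $a\ind_C bDd$. Thus $(a,b,c)$ is a witness over $D$, and $a\ind_D bd$. By Lemma~\ref{rules}(ii), $(a,d,c)$ is a witness over $D$ or $(a,b,c)$ is a witness over $Dd$. Both alternatives contradict minimality, because $\su(d/D)$ and $\su(b/Dd)$ are smaller than $\su(p)$.
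\end{proof}

By Fact~\ref{pregeometry}, $x\nind_C y$ is an equivalence relation on $p(\mcM)$. It is $C$-definable by $\omega$-categoricity. So the class of $x$ is coded by an imaginary $[x]$, the map $x\mapsto[x]$ is $C$-definable, and
\[
[x]=[y]\iff x\nind_C y\qquad\text{for }x,y\in p(\mcM).
\]

\begin{lemma}\label{class}
$[b]\notin\acl(Cc)$.
\end{lemma}

\begin{proof}
Let $e=[b]$, and take $b'\equiv_{Ce}b$ with $b'\ind_{Ce}b$. Then $[b']=[b]$, so $b'\nind_C b$, and transitivity forces $b'\nind_C e$. Hence $\su(b/Ce)<\su(p)$, and by minimality $(a,b,c)$ is not a witness over $Ce$. Since $a\ind_C be$, Lemma~\ref{rules}(ii) shows that $(a,e,c)$ is a witness over $C$. In particular $a\ind_C c$ and $a\nind_C ec$, so $e\notin\acl(Cc)$.
\end{proof}

\begin{lemma}\label{array}
The type $p$ is nontrivial.
\end{lemma}

\begin{proof}
We work over $C$ and omit it from the notation. Choose realizations $b_ic_i$, $i<\omega$, of $\tp(bc/a)$ which are independent over $a$. As $b_i\ind a$ and $c_i\ind a$, transitivity gives
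\begin{equation}\label{free}
b_i\ind\{b_jc_j:j\neq i\}\quad\text{and}\quad c_i\ind\{b_jc_j:j\neq i\}\qquad\text{for all }i.
\end{equation}
By Lemma~\ref{copies}, the tuples $b_0c_0,\dots,b_nc_n$ are dependent for some $n$. Each of the families $\bar b=(b_0,\dots,b_n)$ and $\bar c=(c_0,\dots,c_n)$ is independent by \eqref{free}. It follows that
\begin{equation}\label{fork}
\bar b\nind\bar c .
\end{equation}
By \eqref{free} again, $b_ic_i\ind\{c_j:j\neq i\}$, so $b_i\ind_{c_i}\bar c$. Lemma~\ref{class} gives $[b_i]\notin\acl(c_i)$, and therefore
\begin{equation}\label{nonalg}
[b_i]\notin\acl(\bar c)\qquad\text{for all }i\leq n.
\end{equation}

Now choose realizations $\bar b^k$, $k<\omega$, of $\tp(\bar b/\bar c)$ which are independent over $\bar c$. Let $X\subseteq p(\mcM)$ be the set of all their entries. Two entries of the same $\bar b^k$ are independent, by \eqref{free}. If $x$ and $y$ are entries of $\bar b^k$ and $\bar b^l$ with $k\neq l$, then $[x]\ind_{\bar c}[y]$. Since $[x]\notin\acl(\bar c)$ by \eqref{nonalg}, we get $[x]\neq[y]$, that is, $x\ind y$. Thus the entries are distinct and pairwise independent.

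On the other hand, \eqref{fork} and Lemma~\ref{copies} show that finitely many of the $\bar b^k$ form a dependent family. So $X$ has a finite dependent subset, and hence a minimal dependent one. By pairwise independence, this subset has at least three elements.
\end{proof}

Lemmas~\ref{regular} and~\ref{array} prove Theorem~\ref{main}.

\begin{remark}
The proof shows that the middle entry of \emph{every} minimal witness over a finite real set has a nontrivial regular type. It uses $\omega$-categoricity only to code the classes $[x]$ by imaginaries. Goode's example \cite{Goode} of a superstable theory with nontrivial dependence and only trivial regular types shows that this hypothesis cannot simply be dropped.
\end{remark}

\section{Proof of Theorem~\ref{ternary}: a ternary vocabulary excludes nontrivial regular types}\label{proofternary}

Let $T$ be as in Theorem~\ref{ternary}. Suppose, for a contradiction, that $p$ is a regular 1-type of real elements over a finite $C\subseteq M$, and that $\{a,b,c\}\cup F\subseteq p(\mcM)$ is minimal dependent over $C$, where $a,b,c$ are distinct and not in $F$. Let
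\[
P=\{x\in p(\mcM):x\ind_C F\}.
\]
For $x\in P$ and $X\subseteq P$, we have $x\nind_{CF}X$ if and only if $x\nind_C FX$. So forking over $CF$ defines a pregeometry $\cl$ on $P$, namely the localization at $F$ of the one in Fact~\ref{pregeometry}. In it, $\{a,b,c\}$ is minimal dependent. From now on we work over $CF$ and omit it from the notation. Note that $P$ is invariant.

An atomic formula which mentions $z$, $b$ and $c$ has no room for a further parameter. Hence quantifier elimination gives, for $z,z'\in M$ and $D\subseteq M$,
\begin{equation}\label{faces}
z\equiv_{Db}z',\quad z\equiv_{Dc}z',\quad z\equiv_{bc}z'\quad\Longrightarrow\quad z\equiv_{Dbc}z' .
\end{equation}

Call a pair $(z,D)$ \emph{good} if $z\equiv_{\acl(\emptyset)}a$, $D\subseteq P$ is finite, and $D\cup\{b,c,z\}$ is an independent set with $|D|+3$ elements.

\begin{lemma}\label{step}
For every good pair $(z,D)$ there is a good pair $(z',D')$ with $D\subseteq D'$ such that $z\in\cl(D'bc)$, $z'\equiv_{D'b}z$ and $z'\equiv_{D'c}z$.
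\end{lemma}

\begin{proof}
Since $a\in\cl(bc)$ and $z\notin\cl(bc)$, we have $z\ind a$. Take $b'$ with $zb'\equiv_{\acl(\emptyset)}ab$. Fact~\ref{IT}, applied to $\tp(b/a)$ and $\tp(b'/z)$, gives $u\ind az$ with $au\equiv zu\equiv ab$. By extension we may assume that $u\ind azbcD$. Then $S=D\cup\{b,c,z,u\}$ is an independent subset of $P$ with $|D|+4$ elements. Choose $d,d'$ with
\[
aud\equiv zud'\equiv abc ,
\]
and put $D'=D\cup\{d,d'\}$. The elements $a$, $d$ and $d'$ lie in $\cl(S)$.

In each of the triples $aud$, $zud'$ and $abc$, any two members span the third. So $D'$ together with any one of $a,u,z$ spans all three of them, and consequently each of
\[
D'\cup\{b,c\},\qquad D'\cup\{b,z\},\qquad D'\cup\{c,z\}
\]
spans $\cl(S)$. These sets have at most $|D|+4$ elements, so they have exactly that many and are bases of $\cl(S)$. Hence $z\in\cl(D'bc)$ and $z\ind D'$, and $b,c,z$ are pairwise independent over $D'$.

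Now Fact~\ref{IT}, applied over $D'$ to $\tp(z/D'b)$ and $\tp(z/D'c)$, gives $z'\equiv_{\acl(D')}z$ with $z'\equiv_{D'b}z$, $z'\equiv_{D'c}z$ and $z'\ind_{D'}bc$. Then $z'\ind D'bc$, so $(z',D')$ is good.
\end{proof}

Choose $z_0\equiv_{\acl(\emptyset)}a$ with $z_0\ind bc$, and let $D_0=\emptyset$. Starting from this good pair, apply Lemma~\ref{step} repeatedly to obtain good pairs $(z_n,D_n)$ for $n<\omega$. There are only finitely many 1-types over $bc$, so $z_i\equiv_{bc}z_j$ for some $i<j$. Since the sets $D_n$ increase, we also have $z_i\equiv_{D_{i+1}b}z_j$ and $z_i\equiv_{D_{i+1}c}z_j$. By \eqref{faces},
\[
z_i\equiv_{D_{i+1}bc}z_j .
\]
But $z_i\in\cl(D_{i+1}bc)$, whereas $z_j\notin\cl(D_{i+1}bc)$ because $(z_j,D_j)$ is good and $D_{i+1}\subseteq D_j$. This contradiction proves Theorem~\ref{ternary}.

\begin{thebibliography}{99}

\bibitem{BFM} J. T. Baldwin, J. Freitag, S. Mutchnik, Simple homogeneous structures and indiscernible sequence invariants, arXiv:2405.08211 (2024).

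\bibitem{CMP} E. Casanovas, A. Martin-Pizarro, D. Palac\'in, Ample pairs, arXiv:1709.01021 (2017).

\bibitem{Goode} J. B. Goode, Some trivial considerations, \emph{The Journal of Symbolic Logic}, Vol. 56 (1991) 624--631.

\bibitem{Kim98} B. Kim, A note on Lascar strong types in simple theories, \emph{The Journal of Symbolic Logic}, Vol. 63 (1998) 926--936.

\bibitem{Kim} B. Kim, \emph{Simplicity Theory}, Oxford University Press (2014).

\bibitem{KP} B. Kim, A. Pillay, Simple theories, \emph{Annals of Pure and Applied Logic}, Vol. 88 (1997) 149--164.

\bibitem{Kop} V. Koponen, Supersimple $\omega$-categorical theories and pregeometries, \emph{Annals of Pure and Applied Logic}, Vol. 170 (2019); arXiv:1801.05748. Our numbering refers to the version of 29 June 2018.

\bibitem{Pal} D. Palac\'in, Generalized amalgamation and homogeneity, \emph{The Journal of Symbolic Logic}, Vol. 82 (2017); arXiv:1603.09694.

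\bibitem{Tong} M. Tong, Higher-arity distality and forking triviality, arXiv:2605.22314 (2026).

\bibitem{Wag} F. O. Wagner, \emph{Simple Theories}, Kluwer Academic Publishers (2000).

\end{thebibliography}

\end{document}
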